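# The Computational Threshold of Large Dimensional ICA: Heavy Tails and Higher Cumulants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many observations are needed to carry out independent component analysis (ICA) in polynomial time when the dimension $d$ is large. The answer depends on two features of the source distribution: its tail index $\alpha$, and the order $k$ of its first nonzero cumulant beyond the variance. The threshold is $d^{\gamma}$ with
$$\gamma=\max\{1,\ \min\{k/2,\ \alpha/4\}\}.$$
Above it, we construct polynomial-time estimates that attain the minimax rate up to a logarithmic factor. Below it, under a mild regularity condition, we prove that polynomials of degree $d^{c}$ fail. The quadratic threshold of Auddy and Yuan is the case $k=4$, $\alpha\ge 8$. Heavier tails make ICA easier, and for $2<\alpha\le4$ the computational gap disappears: $d\,\mathrm{polylog}(d)$ observations suffice in polynomial time, for every invertible mixing matrix.

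## 1 Introduction

In independent component analysis one observes $n$ independent copies of $X=AS\in\mathbb R^d$. The coordinates of $S$ are independent, and the invertible matrix $A$ is unknown. If the sources are not Gaussian, then $A$ is determined up to the order and scale of its columns (Comon, 1994). In large dimensions, the basic question is how fast $n$ must grow with $d$ for $A$ to be recoverable by a feasible computation.

Auddy and Yuan (2025) studied this question for sources with nonzero kurtosis and $8+\epsilon$ moments. They showed that $n\asymp d$ suffices statistically, gave a polynomial-time estimate for $n\gtrsim d^2$, and argued that low-degree polynomials cannot do better. They asked how to handle higher dimensions, weaker moment conditions, and sources that differ from the Gaussian only in higher cumulants. In the last two settings polynomial-time methods are known (Anderson et al., 2015; Goyal et al., 2014), but their sample bounds are large polynomials in $d$. Nearly linear bounds are available when the data come from several environments (Bi et al., 2026).

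We determine the exponent of the threshold for sources with power-law tails and for sources with all moments finite. Some examples follow.

| Source distribution | Threshold, up to $d^{o(1)}$ |
|---|---|
| Student $t_\alpha$, $2<\alpha\le4$ | $d$ |
| Student $t_\alpha$, $4<\alpha<8$ | $d^{\alpha/4}$ |
| Student $t_\alpha$ with $\alpha\ge8$; Laplace; uniform | $d^2$ |
| Centered exponential | $d^{3/2}$ |
| All moments finite, first nonzero cumulant of order $k\ge3$ | $d^{k/2}$ |

Thus the eighth moment is more than a technical condition: it marks the point where the quadratic barrier begins. Heavy tails are usually treated as an obstacle to be removed, but here they allow subquadratic and even nearly linear sample sizes. This range is relevant in practice, since the tail index of asset returns is typically between two and five (Cont, 2001).

The mechanism is simple. The inner product of two whitened observations is typically of order $\sqrt d$. If the $j$th source is well above $d^{1/4}$ in both, their inner product stands out. Such values occur with probability about $d^{-\alpha/4}$. Once $m$ of these observations have been collected, their signed average detects amplitudes of order $(d/m)^{1/4}$. Halving the amplitude therefore requires $16$ times as many observations, while the supply grows by the factor $2^\alpha$. For $\alpha>4$ the first step is the bottleneck. For $\alpha<4$ the last step is, and it needs about $d$ observations. Our algorithm implements this process while controlling false alarms from the other heavy-tailed sources.

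The lower bound shows that amplitudes below $d^{1/4}$ give no such advantage. Its main ingredient is a bound on the joint cumulants of the tensors $\sum_j a_j^{\otimes q}$ under the Haar measure. We do not rely on the lower bound of Auddy and Yuan. The proof in their arXiv version compares two fixed mixing matrices, and the fourth moment along one column already separates those with a bounded number of observations.

Several of our tools come from earlier work.

- Comparing observations by inner products is used in dictionary learning by Arora et al. (2014) and Agarwal et al. (2017). Starting from data points appears in Spielman et al. (2012) and Eppert et al. (2025).
- Our iterations are relatives of FastICA (Hyvärinen, 1999), made robust by medians as in Hsu and Sabato (2016). Contracting two copies of a tensor follows Hopkins et al. (2016).
- For one non-Gaussian direction in Gaussian noise, thresholds of order $d^{k/2}$ appear in Dudeja and Hsu (2024) and Mao and Wein (2021). Those results do not cover ICA, where no direction is Gaussian.
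- The duality step in our lower bound is due to Schramm and Wein (2022). For related cumulant calculations see Collins (2003) and Kunisky et al. (2024).

Vempala and Xiao (2015) state a nearly linear sample bound for bounded sources with nonzero kurtosis. Their estimate divides by an empirical characteristic function whose population value, under their tuning, is $\exp(-d/\mathrm{polylog}\,d)$. We could not verify that claim and do not use it.

Section 2 states the main result and the lower bounds. Section 3 develops the estimates, and Section 4 discusses what remains open. The proofs are in the Appendix.

## 2 Statistical and Computational Limits

### 2.1 Setup and Main Result

The sources are independent with mean zero and variance one. Write $a_j$ for the columns of $A$, $e_j$ for the coordinate vectors, and $\kappa_q$ for the $q$th cumulant. For estimated unmixing directions $\hat W=[\hat w_1,\dots,\hat w_d]$ we use the loss
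$$\ell(\hat W,A)=\min_\pi\max_j\ \sin\angle(A^\top\hat w_{\pi(j)},e_j),$$
where $\pi$ ranges over permutations. For pre-whitened data, that is, $A\in\mathcal O(d)$, this is the loss $\ell_M$ of Auddy and Yuan.

A source has *tail index* $\alpha\in(2,\infty)$ if, for some constant $M$,
$$M^{-1}t^{-\alpha}\le \mathbb P(|S_j|>t)\le Mt^{-\alpha}\qquad\text{for all }t\ge1.\tag{1}$$
It has tail index $\infty$ if all its moments are finite. Its *order* is the least integer $k$ with $3\le k<\alpha$ and $\kappa_k(S_j)\ne0$, and is $\infty$ if there is none. A non-Gaussian law cannot have $\alpha=k=\infty$.

We call a law *regular* if one of the following holds.

- It is the law of $S^\circ+\sigma Z$, where $\sigma>0$ and $Z$ is an independent standard normal variable.
- It has a density $f$, positive exactly on an interval, with $f(x)\le Mf(y)$ whenever $x,y$ lie in that interval and $|x-y|\le1$. In this case we put $S^\circ=S$.

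The named distributions in the table are all regular. Throughout, $d$ is sufficiently large. Constants $c,C$ depend only on $\alpha,k,M,\sigma$ and the parameter $\varepsilon$ below, and $o(1)$ refers to $d\to\infty$.

**Theorem 2.1.** *Let $A\in\mathcal O(d)$, and let the sources share a non-Gaussian law with tail index $\alpha\in(2,\infty]$ and order $k$. Put $\gamma=\max\{1,\min\{k/2,\alpha/4\}\}$ and fix $\varepsilon\in(0,1/2)$.*

*(i) If $n\ge d^{\gamma+\varepsilon}$, there is a polynomial-time estimate such that, with probability at least $1-d^{-10}$,*
$$\ell(\hat W,A)\le C\sqrt{d/n}\,\log n.\tag{2}$$

*(ii) Suppose $n\le d^{\gamma-\varepsilon}$. If $\gamma=1$, no estimate is consistent uniformly in $A$. If $\gamma>1$ and the law is regular, polynomials of degree $d^c$ fail in the sense of Theorem 2.3.*

### 2.2 Information Theoretical Limits

The first part of the next result gives the case $\gamma=1$. The second shows that (2) is minimax optimal up to the logarithm.

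**Proposition 2.2.** *(i) If $A$ is Haar distributed and $n\le d/2$, every estimate has $\ell(\hat W,A)>1/2$ with probability $1-o(1)$.*

*(ii) If the sources have the form $S^\circ+\sigma Z$ and $n\ge d$, then $\inf_{\hat W}\sup_{A\in\mathcal O(d)}\mathbb E\,\ell(\hat W,A)\ge c\sqrt{d/n}$.*

### 2.3 Computational Limits

Polynomials of heavy-tailed data need not have finite variance. Moreover, a few sources take exceptionally large values and may be easy to find. We handle both points by giving the estimate those sources for free.

Let $R=d^{1/4-\varepsilon/(2\alpha)}$. Let $J$ be the set of sources $j$ for which $|S^\circ_{j}|>R$ in at least one observation. Let $\mathcal G$ be the $\sigma$-field generated by $J$, the columns and values of the sources in $J$, and any independent randomness.

**Theorem 2.3.** *Let $A$ be Haar distributed. Suppose the sources share a regular law that satisfies the upper bound in (1) for a finite $\alpha>2$, and that $\kappa_q=0$ for $3\le q<\min\{k,\alpha\}$. Let $n\le d^{\min\{k/2,\alpha/4\}-\varepsilon}$. Then $\mathbb E|J|\le Cd^{1-\varepsilon/2}$, and there is $c>0$ with the following property. If the entries of $\hat u\in\mathbb R^d$ are polynomials in the data of degree at most $d^c$ with $\mathcal G$-measurable coefficients, then on $\{|J|\le d/2\}$,*
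$$\mathbb E\Big[\sum_{j\notin J}\langle\hat u,a_j\rangle^4\,\Big|\,\mathcal G\Big]\le d^{-c}\,\big(\mathbb E[\|\hat u\|^8\mid\mathcal G]\big)^{1/2}.$$

A unit vector correlated with even one of the remaining columns would make the left side of order one. So the theorem rules out weak recovery of all but $o(d)$ columns. Its proof rests on the following estimate, where $\mathscr T_q=\sum_{i=1}^d a_i^{\otimes q}$.

**Lemma 1.** *Let $A$ be Haar distributed, and let $q_0,\dots,q_m\ge1$ have sum $p\le d/2$. The joint cumulant of the tensors $\mathscr T_{q_b}$, itself a tensor of order $p$, satisfies*
$$\|\operatorname{cum}(\mathscr T_{q_0},\dots,\mathscr T_{q_m})\|_F\le (p!)^3\,d^{1-p/4}.$$

The point is that only one factor $d$ appears, however many tensors there are.

## 3 Computationally Tractable ICA

We prove two upper bounds. Neither requires the sources to have the same law. The first needs no cumulant condition, no pre-whitening, and no bound on the condition number of $A$.

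**Theorem 3.1.** *Let $A$ be invertible, and let every source satisfy (1) with the same known $\alpha\in(2,\infty)$ and $M$. If $n\ge d^{\max\{1,\alpha/4\}}(\log d)^C$, a polynomial-time estimate satisfies (2) with probability at least $1-d^{-10}$.*

**Theorem 3.2.** *Let $A\in\mathcal O(d)$ and $k\ge3$. Suppose $|\kappa_k(S_j)|\ge M^{-1}$ and $\mathbb ES_j^{2k}\le M$ for all $j$, with $k$ and $M$ known. If $n\ge d^{k/2+\varepsilon}$, a polynomial-time estimate satisfies (2) with probability at least $1-d^{-10}$.*

Each procedure builds a list of candidate directions, prunes it, and refines the survivors. The first procedure is equivariant under invertible linear maps and the second under rotations. We therefore analyze both in source coordinates, taking $A=I$.

Put $L=\lceil\log d\rceil$ and $B=L^2$. A *batch* is a set of observations not used before. A list is *complete* if, for every $j$, it contains a vector at angle $o(1)$ from the line through $e_j$. An event has *overwhelming probability* if its failure probability is smaller than every power of $d$. When a source $j$ is fixed, $v_\perp$ denotes $v$ with its $j$th coordinate set to zero.

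### 3.1 Initialization for Heavy Tails

We first replace pairs of observations by $(X-X')/\sqrt2$. This makes the sources symmetric and preserves (1) with a different $M$. Set
$$\gamma_0=\max\{1,\alpha/4\},\quad \zeta=\frac{2\alpha-2}{\alpha-2},\quad N=\lceil d^{\gamma_0}L^{2\zeta+2\alpha+2}\rceil,$$
$$R_0=d^{\gamma_0/\alpha}L^2,\qquad R_1=d^{1/4}L.$$
Batches have size $N$. A *whitening matrix* $\Omega$ is the inverse of the second moment matrix of a batch, or zero if that matrix is singular.

**Algorithm 1.** Perform $B$ independent rounds. In each round, carry out the following run from every point $x_0$ of a batch. Runs in the same round share their batches.

1. *Seed.* Draw a whitening matrix and put $y=\Omega x_0$. Take the first $B$ points $x$ of a batch with $|y^\top x|>R_0R_1$, abandoning the run if there are fewer. Multiply each by $\operatorname{sign}(y^\top x)$ to obtain $Y^{(1)},\dots,Y^{(B)}$.
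2. *Growth.* For $R=R_1/2,R_1/4,\dots$, as long as $R\ge L^\zeta$, draw whitening matrices $\Omega^{(1)},\dots,\Omega^{(B)}$ and define
$$T(x)=\operatorname{med}_b\big(x^\top\Omega^{(b)}Y^{(b)}\big)\cdot\mathbf 1\big\{\operatorname{med}_b\big(x^\top\Omega^{(b)}x\big)\le8d\big\}.$$
Let $\tau$ be the $\lceil NR^{-\alpha}\rceil$th largest value of $|T|$ in a batch. Put $\psi(x)=\operatorname{sign}(T(x))\,\mathbf 1\{|T(x)|\ge\tau\}$. Replace $Y^{(1)},\dots,Y^{(B)}$ by the averages of $\psi(X)X$ over $B$ batches.
3. *Output.* Draw a whitening matrix and add $\Omega Y^{(1)}$ to the list.

The median matters here. A single large value of another source can dominate an average, but it affects only one of the $B$ terms.

Call a random vector $Y$ *$R$-informative* for source $j$ if, for some $m\neq0$,
$$\mathbb P(K^{-1}\le Y_j/m\le K)\ge0.99,\qquad \|\mathbb EY_\perp\|\le\frac{|m|L}{R},\qquad \operatorname{Cov}(Y_\perp)\preceq\frac{m^2R^2}{dL}I.\tag{3}$$
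The constant $K\ge2$ is fixed in the proof of the next lemma.

**Lemma 2.** *Fix $j$ and a round. There is an event of probability at least $3/4$ on which a designated run passes the seed step. Conditionally on this event and on $y$, its vectors $Y^{(b)}$ are independent copies of an $R_1$-informative vector.*

**Lemma 3.** *Let $L^\zeta\le R\le R_1/2$, and let the $Y^{(b)}$ be independent copies of a $2R$-informative vector. With overwhelming probability, the function $\psi$ built at level $R$ is such that a batch average $Y'$ of $\psi(X)X$ is $R$-informative. If $R<2L^\zeta$, then also $\|Y'_\perp\|/|Y'_j|\to0$ in probability.*

### 3.2 Initialization for Light Tails

Let $\omega=e^{2\pi i/k}$. From each group of $k$ observations form $U=\sum_{r=1}^k\omega^rX_r$. Let $\hat{\mathscr K}$ be the average of $\operatorname{Re}(U^{\otimes k})/k$ over $N=\lceil d^{k/2+\varepsilon/2}\rceil$ groups. This is an unbiased estimate of the $k$th cumulant tensor (Good, 1975).

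For $\mathbf i\in[d]^{k-2}$, let $\hat{\mathscr K}_{\mathbf i}$ be the corresponding $d\times d$ slice. Using two fresh estimates, define the random linear map
$$\mathcal Q(H)=\sum_{\mathbf i}\hat{\mathscr K}_{\mathbf i}\,H\,\hat{\mathscr K}'_{\mathbf i}.$$

**Algorithm 2.** Put $t=\lceil1/\varepsilon\rceil+1$, and draw $d^{C}$ matrices $G$ with independent standard normal entries. In each of $B$ rounds, and for each $G$, start from a standard normal vector $u$. Repeat $2L$ times the update
$$u\leftarrow(\mathcal Q_t\circ\dots\circ\mathcal Q_1)(G)\,u,$$
with fresh maps $\mathcal Q_1,\dots,\mathcal Q_t$ each time. Add the normalized result to the list. All choices of $G$ share the same maps.

**Lemma 4.** *Under the assumptions of Theorem 3.2, this list is complete with overwhelming probability.*

### 3.3 Pruning and Refinement

For heavy tails, the norms and angles of candidates in source coordinates are not known. Lemma 8(d) estimates them from the data. Normalize the candidates, and let $\hat\rho(z,w)$ be the estimated inner product. Using empirical probabilities $\hat{\mathbb P}$ on a fresh batch, accept $w$ if
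$$\hat{\mathbb P}(|w^\top X|>r)\ge\frac{(2r)^{-\alpha}}{2M}\tag{4}$$
and, for every candidate $z$,
$$\hat{\mathbb P}\big(|w^\top X|>r,\ |(z-\hat\rho(z,w)w)^\top X|>r\big)\le\eta r^{-\alpha}.\tag{5}$$
Keep a maximal set of accepted vectors with pairwise $|\hat\rho|<1/2$.

For light tails, score each candidate by the absolute value of the median of $B$ copies of $\langle\hat{\mathscr K},w^{\otimes k}\rangle$. Select $d$ vectors in turn. Each time, take the highest score among the candidates whose inner products with all earlier selections are at most $\delta_0$ in absolute value.

**Lemma 5.** *For each $\delta\in(0,1/10)$ there are constants $r,\eta,\delta_0$ with the following property. Given a complete list of polynomial size, with overwhelming probability pruning returns exactly one vector $w$ for each $j$, and $\sin\angle(w,e_j)\le\delta$.*

The local update uses batches of size $N'$. For a normalized vector $w$, it is
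$$w'=\Omega\cdot\operatorname{average}\big(X\,g(w^\top X)\big)\qquad\text{or}\qquad w'=\hat{\mathscr K}(w,\dots,w,\cdot)$$
for heavy and light tails respectively. Here $g(s)=\operatorname{sign}(s)\min\{(|s|-r')_+,r'\}$.

**Lemma 6.** *There are constants $r'$ and $\delta$ such that the following holds. If $N'\ge dL^2$, $\|w\|\in[0.9,1.1]$ and $\theta=\sin\angle(w,e_j)\le\delta$, then with probability at least $0.9$,*
$$\sin\angle(w',e_j)\le\theta/100+C\sqrt{d/N'}.$$

In each refinement step we compute $B'=C\lceil\log n\rceil$ independent updates. We keep the one with the smallest median estimated sine to the others. We take $\lceil\log n\rceil$ steps, with $N'=\lfloor cn/\log^2n\rfloor$.

If running time is ignored and $A\in\mathcal O(d)$, the list can be replaced by a $1/L$-net of the sphere. Its log-cardinality is $O(d\log L)$. The tests (4) and (5) are then uniformly accurate on $dL$ observations, and so are the scores if the median is taken over $dL$ estimates with $L$ groups each. Hence $d\,\mathrm{polylog}(d)$ observations suffice statistically for every law in Theorem 2.1. For regular laws, a polynomial gap between the statistical and low-degree thresholds therefore occurs exactly when $\alpha>4$.

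## 4 Concluding Remarks

The computational cost of ICA in large dimensions is set by the cheaper of two resources: a low-order cumulant, which requires $d^{k/2}$ observations, or source values above $d^{1/4}$, which require $d^{\alpha/4}$. Theorem 2.3 shows that, for low-degree polynomials, combining them does not lower the exponent.

Our results have several limits. The hardness statement concerns polynomials and is not a reduction that covers all efficient algorithms. Theorem 3.1 assumes finite variance and a common tail index, and Theorem 3.2 assumes pre-whitened data. We have not optimized the logarithmic factors or tested the procedures numerically. It would be useful to treat sources with different tail indices, and to find a practical version of Algorithm 1.

## Appendix A: Proofs

### A.1 Proofs of Results in Section 2

**Proof of Theorem 2.1.** If $\alpha\le2k$, part (i) follows from Theorem 3.1. Otherwise $\mathbb ES_j^{2k}<\infty$ and $\gamma=k/2$, so it follows from Theorem 3.2. Part (ii) follows from Proposition 2.2(i) and Theorem 2.3. When $\alpha=\infty$, apply the latter with $\alpha=2k+1$. ∎

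**Proof of Proposition 2.2.** (i) Reveal the $n$ source vectors, and let $P$ project onto the orthogonal complement of their span. Some $j$ has $\|Pe_j\|^2\ge1/2$. Given the data, $A(I-P)e_j$ is known and has norm at most $1/\sqrt2$. The vector $APe_j$ is uniform on a sphere in a known subspace of dimension at least $d/2$. So with probability $1-o(1)$, each of the $d$ estimated unit directions has inner product at most $1/\sqrt2+o(1)$ with $a_j$ in absolute value.

(ii) Take $e^{cd}$ unit vectors $v\perp e_1$ at pairwise distance at least $1/2$. Let $A_v$ rotate the plane of $e_1$ and $v$ by a small angle $\theta$. These matrices are $c\theta$-separated in $\ell$. By convexity, the Kullback–Leibler divergence between the samples under $A_v$ and under $I$ is at most
$$n\,\mathbb E\|(A_v-I)S^\circ\|^2/(2\sigma^2)\le n\theta^2/\sigma^2.$$
Fano's inequality with $\theta=c\sqrt{d/n}$ completes the proof. ∎

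**Proof of Theorem 2.3.** *Step 1: conditioning.* The variable $S^\circ$ satisfies the upper bound in (1) with constant $2M$. Each source thus belongs to $J$ with probability at most $2MnR^{-\alpha}\le2Md^{-\varepsilon/2}$.

Condition on $\mathcal G$, with $d'=d-|J|\ge d/2$. The remaining columns form a Haar basis of a known $d'$-dimensional space. The remaining source values are independent, with the law $P_R$ obtained by conditioning on $|S^\circ|\le R$. Projecting the data and $\hat u$ onto that space, we may work in an ICA model of dimension $d'$ with source law $P_R$. Put $D=4\lceil d^c\rceil$.

*Step 2: a lower bound on second moments.* With $\sigma_D=c'/D^2$, every univariate polynomial $f$ of degree at most $D$ satisfies
$$\sum_{m\ge0}\frac{\sigma_D^{2m}}{m!}\big(\mathbb E_{P_R}f^{(m)}\big)^2\le\mathbb E_{P_R}f^2.\tag{6}$$
If there is a Gaussian component, apply Parseval's identity in the Hermite basis to $z\mapsto\mathbb Ef(S^\circ+\sigma z)$, followed by Jensen's inequality. This gives (6) with $\sigma\ge\sigma_D$ in place of $\sigma_D$.

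Otherwise, cut the support of $P_R$ into intervals with lengths between a constant and one. On each, the density is constant up to a factor $M$. The $L^2$ Markov inequality (Hille et al., 1937) gives $\|f'\|_{L^2}\le CD^2\|f\|_{L^2}$ on each such interval, and hence in $L^2(P_R)$. Thus $|\mathbb Ef^{(m)}|\le(CD^2)^m\operatorname{Var}(f)^{1/2}$ for $m\ge1$, which implies (6).

Inequality (6) says that a certain linear map between Hilbert spaces is a contraction, so it tensorizes over the $nd'$ source values. The resulting left side is $\sum_m\sigma_D^{2m}\|\mathbb E\nabla^mf\|_F^2/m!$, which is invariant under orthogonal changes of variables. Apply this given $A$, and then use Jensen's inequality in $A$. For every polynomial $f$ of degree at most $D$ in the data $\mathbf X$, we obtain
$$\sum_\mu\frac{\sigma_D^{2|\mu|}}{\mu!}(\mathbb E\,\partial^\mu f)^2\le\mathbb Ef^2,\tag{7}$$
where $\mu$ ranges over multi-indices.

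*Step 3: duality.* Let $\mathscr S=\mathscr T_4-\mathbb E\mathscr T_4$. For $\Theta=(\theta_1,\dots,\theta_n)$ near zero, expand
$$\Gamma(\Theta)=\frac{\mathbb E[\mathscr Se^{\langle\Theta,\mathbf X\rangle}]}{\mathbb Ee^{\langle\Theta,\mathbf X\rangle}}=\sum_\mu\Gamma_\mu\Theta^\mu.$$
Comparing Taylor coefficients shows that $\mathbb E[\mathscr Sf]=\sum_\mu\Gamma_\mu\mathbb E\,\partial^\mu f$ for every polynomial $f$. By (7) and the Cauchy–Schwarz inequality, applied to the entries of $\hat u^{\otimes4}$,
$$\mathbb E\langle\hat u^{\otimes4},\mathscr S\rangle\le\|\Gamma\|_*(\mathbb E\|\hat u\|^8)^{1/2},\qquad\|\Gamma\|_*^2=\sum_{|\mu|\le D}\mu!\,\sigma_D^{-2|\mu|}\|\Gamma_\mu\|_F^2.\tag{8}$$

Write $\kappa_q^R$ for the cumulants of $P_R$. The cumulant generating function of $\mathbf X$ given $A$ is $\kappa_2^R\|\Theta\|^2/2+V$, where
$$V=\sum_{l\le n}\sum_{q\ne2}\frac{\kappa_q^R}{q!}\langle\mathscr T_q,\theta_l^{\otimes q}\rangle.$$
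The quadratic term does not depend on $A$, so
$$\Gamma=\sum_{m\ge1}\frac1{m!}\operatorname{cum}(\mathscr T_4,\underbrace{V,\dots,V}_{m}).$$

Fix orders $q_1,\dots,q_m$ with sum $p\le D$. Apart from scalar coefficients, the corresponding term is $\langle\mathscr C,\Theta^{\otimes p}\rangle$, where $\mathscr C$ consists of $n^m$ disjoint copies of $\operatorname{cum}(\mathscr T_4,\mathscr T_{q_1},\dots,\mathscr T_{q_m})$. Symmetrization does not increase the Frobenius norm. By Lemma 1, the $*$-norm of this term is therefore at most
$$\sigma_D^{-p}\sqrt{p!}\,\|\mathscr C\|_F\le(D+4)^{12}n^{m/2}\vartheta^p,\qquad\vartheta=\frac{(D+4)^4}{\sigma_D\,d'^{1/4}}\le CD^6d^{-1/4}.$$
Summing over the terms gives
$$\|\Gamma\|_*\le(D+4)^{12}(e^\Lambda-1),\qquad\Lambda=\sqrt n\sum_{q\le D,\ q\ne2}\frac{|\kappa_q^R|}{q!}\vartheta^q.$$

*Step 4: the cumulants.* For $q<\alpha$, truncation changes the moments of order at most $q$, and hence the $q$th cumulant, by $O(R^{q-\alpha})$. For $q\ge\alpha$, use $|\kappa_q(Y)|\le q^q\mathbb E|Y|^q$ and integrate the tail bound. In both cases, for $q\neq2$,
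$$|\kappa_q^R|\le C\,\mathbf 1\{k\le q<\alpha\}+(Cq)^qR^{q-\alpha}\log R.$$
We have $\sqrt nR^{-\alpha}\le1$ and $R\vartheta\le CD^6d^{-\varepsilon/(2\alpha)}$. If $k<\alpha$, we also have $\sqrt n\,\vartheta^k\le CD^{6k}d^{-\varepsilon/2}$. Hence $\Lambda\le d^{-\varepsilon/(4\alpha)}$ and $\|\Gamma\|_*\le d^{-c}/2$ when $c$ is small enough.

Finally, $\langle\hat u^{\otimes4},\mathbb E\mathscr T_4\rangle=3\|\hat u\|^4/(d'+2)$. Together with (8), this proves the theorem. ∎

### A.2 Proofs of Results in Section 3

**Proof of Theorems 3.1 and 3.2.** Consider Algorithm 1 and fix $j$. By Lemmas 2 and 3, with probability at least $3/4-o(1)$ a given round has a run that ends with $\|Y^{(1)}_\perp\|=o(|Y^{(1)}_j|)$. By Lemma 8, the vector $\Omega Y^{(1)}$ is then at angle $o(1)$ from $e_j$ with probability $1-o(1)$. The $B$ rounds are independent, so the list is complete with overwhelming probability. It has at most $BN$ elements and uses $O(NL^5)$ observations. For light tails, Lemma 4 gives the same conclusion from $O(NL^3)$ observations.

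Lemma 5 then supplies starting points for Lemma 6. In one refinement step, put $\theta'=\theta/100+C\sqrt{d/N'}$. Except with probability $e^{-cB'}$, two thirds of the updates are within $\theta'$ of $e_j$ in the metric $\sin\angle$. By Lemma 8(d), all pairwise distances are estimated within a factor two, except with probability $B'^2e^{-cB'}$.

A good update has median estimated distance at most $4\theta'$. The selected update is therefore within $8\theta'$ of half of the updates. One of these is good, so the selected update is within $9\theta'$ of $e_j$.

The error thus stays below $\delta$. After $\lceil\log n\rceil$ steps it is at most $n^{-1}+C\sqrt{d/N'}$, which gives (2). A union bound over sources and steps completes the proof. Every step takes polynomial time. ∎

### A.3 Proofs of Lemmas

**Proof of Lemma 1.** For vectors $\theta_1,\dots,\theta_p$ and $E\subset[p]$, put
$$W_E=\sum_{i=1}^d\prod_{h\in E}\langle a_i,\theta_h\rangle,$$
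so that $W_\emptyset=d$. For a partition $E_0,\dots,E_m$ of $[p]$, the cumulant of the $W_{E_b}$ is a multilinear form in the $\theta_h$. Let $N_p$ be the largest Frobenius norm of such a form. Then $N_0=d$. Also $N_p=0$ for odd $p$, since $-A$ has the same law as $A$. Empty blocks can be ignored when $p\ge1$, because they make the cumulant vanish.

Let $F$ be a smooth function of $A$. Differentiate $A_{si}F$ along left multiplication by $\exp(t(\theta e_s^\top-e_s\theta^\top))$, take expectations, and sum over $s$. Invariance of the Haar measure gives
$$(d-1)\,\mathbb E[\langle a_i,\theta\rangle F]=\mathbb E[\mathcal DF],$$
where $\mathcal D$ is the derivation determined by
$$\mathcal D\langle a_{i'},\theta'\rangle=\langle\theta,\theta'\rangle\delta_{ii'}-\langle a_i,\theta'\rangle\langle a_{i'},\theta\rangle.$$

Fix $h\in E_0$. Let $\mathbb E_t$ denote expectation under the Haar measure tilted by $\exp(\sum_{b\ge1}t_bW_{E_b})$. The identity above yields
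$$
\begin{aligned}
(d+|E_0|-2)\,\mathbb E_tW_{E_0}={}&\sum_{h'\in E_0\setminus\{h\}}\langle\theta_h,\theta_{h'}\rangle\,\mathbb E_tW_{E_0\setminus\{h,h'\}}\\
&+\sum_{b\ge1}t_b\sum_{h'\in E_b}\Big(\langle\theta_h,\theta_{h'}\rangle\,\mathbb E_tW_{(E_0\cup E_b)\setminus\{h,h'\}}-\mathbb E_t[W_{E_0'}W_{E_b'}]\Big),
\end{aligned}
$$
where $E_0'$ and $E_b'$ are obtained by exchanging $h$ and $h'$.

Write the last expectation as a covariance plus a product of means. Then differentiate once in each $t_b$ at $t=0$. The left side becomes a multiple of the cumulant of interest. On the right, a term containing $\langle\theta_h,\theta_{h'}\rangle$ has norm at most $\sqrt d\,N_{p-2}$, and a covariance term has norm at most $N_p$. A product term becomes a sum over ways of splitting the other blocks between its two factors. At most $\binom ps$ splittings give the first factor $s$ indices. There are $p-1$ choices of $h'$, so
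$$(d-1)N_p\le(p-1)\Big(\sqrt d\,N_{p-2}+N_p+\sum_{s=1}^{p-1}\binom psN_sN_{p-s}\Big).$$

Put $N_p=d^{1-p/4}x_p$ and use $d-p\ge d/2$. This gives
$$x_p\le2(p-1)\Big(x_{p-2}+\sum_{s=1}^{p-1}\binom psx_sx_{p-s}\Big).$$
We have $x_0=1$ and $x_2\le2$. For even $p\ge4$, assume $x_s\le(s!)^3$ for $s<p$. Only even $s$ contribute, so
$$\frac{x_p}{(p!)^3}\le2(p-1)\Big(\frac1{p^3(p-1)^3}+\frac p2\binom p2^{-2}\Big)<1.\qquad∎$$

The next two lemmas concern symmetric sources satisfying (1), with $A=I$.

**Lemma 7.** *For $v\in\mathbb R^d$ and $t>0$,*
$$\mathbb P(|v^\top S|>t)\le C\|v\|_\alpha^\alpha t^{-\alpha}+2e^{-ct^2/\|v\|^2}.$$
*Consequently, for a unit vector $z$, any event $F$ and $p\in\{1,2\}$,*
$$\mathbb P(|z^\top S|>t)\le Ct^{-\alpha},\qquad\mathbb E[|z^\top S|^p\mathbf 1_F]\le C\,\mathbb P(F)^{1-p/\alpha}.$$

*Proof.* The Fuk–Nagaev inequality (Nagaev, 1979) states that, for independent centered $\xi_i$ and $q>2$,
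$$\mathbb P\Big(\Big|\sum\xi_i\Big|>t\Big)\le C_qt^{-q}\sum\mathbb E|\xi_i|^q+2\exp\Big(-c_qt^2\Big/\sum\mathbb E\xi_i^2\Big).$$
Apply it with $q=\alpha+1$ and $\xi_i=v_iS_i\mathbf 1\{|v_iS_i|\le t\}$, for which $\mathbb E|\xi_i|^q\le C|v_i|^\alpha t$. The truncation changes some term with probability at most $M\|v\|_\alpha^\alpha t^{-\alpha}$. The remaining claims follow from $\|z\|_\alpha\le1$ and integration of the tail. ∎

**Lemma 8.** *Let $\hat\Sigma$ be the second moment matrix of $N\ge dL^2$ observations, let $\Omega$ be the corresponding whitening matrix, and let $\mathcal E=\{\hat\Sigma\succeq I/2\}$.*

*(a) The event $\mathcal E$, on which $\|\Omega\|\le2$, has overwhelming probability.*

*(b) For each fixed $x$, we have $x^\top\Omega x\ge\|x\|^2/2$ with probability $1-o(1)$.*

*(c) For each fixed $x$ and $j$, $\mathbb E[\langle x,(\Omega e_j)_\perp\rangle^2\mathbf 1_{\mathcal E}]\le16\|x\|^2/N$. Hence $\mathbb E[\|(\Omega e_j)_\perp\|^2\mathbf 1_{\mathcal E}]\le16d/N$.*

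*(d) From $B'$ batches of size $d$, one can estimate the norms of two given vectors within a factor $1+o(1)$, their cosine within $o(1)$, and their sine within a factor two. The failure probability is at most $Ce^{-cB'}$.*

*Proof.* (a) Discard the observations with $\|S\|^2>Cd$. By Markov's inequality and Lemma 7, the truncated second moment matrix is at least $3I/4$ when $C$ is large. The matrix Chernoff inequality (Tropp, 2012) then gives $\mathbb P(\mathcal E^c)\le de^{-cN/d}$.

(b) For unit vectors $x,z$, the products $(x^\top S)(z^\top S)$ are uniformly integrable by Lemma 7. The weak law of large numbers therefore holds uniformly for them. Now use $x^\top\Omega x\ge\|x\|^4/(x^\top\hat\Sigma x)$.

(c) Fix $i\ne j$. Let $\Pi$ be the projection in $\mathbb R^N$ orthogonal to the sample values of all the other sources. Let $s_i,s_j\in\mathbb R^N$ hold the values of sources $i$ and $j$. The $\{i,j\}$ block of $\Omega$ is the inverse of the matrix $N^{-1}[s_i,s_j]^\top\Pi[s_i,s_j]$. On $\mathcal E$ this block has determinant at most four, so $|\Omega_{ij}|\le4|s_i^\top\Pi s_j|/N$. Independence gives $\mathbb E[\Omega_{ij}^2\mathbf 1_{\mathcal E}]\le16/N$. Changing the sign of source $i$ shows that $\mathbb E[\Omega_{ij}\Omega_{i'j}\mathbf 1_{\mathcal E}]=0$ for distinct $i,i',j$.

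(d) By the weak law in (b), the second moment matrix of one batch, restricted to the span of the two vectors, is $I+o(1)$ with probability at least $0.9$. Compute the quantities in each of these empirical inner products and take medians. ∎

**Proof of Lemma 2.** Choose $K_0$ with $\mathbb P(R_0<|S_j|\le K_0R_0)\ge cR_0^{-\alpha}$. Since $NR_0^{-\alpha}\to\infty$, the seed batch contains such a point with probability $1-o(1)$. Let $x_0$ be the first one. Its other coordinates have their original law.

Write $y=x_{0,j}\Omega e_j+y'$ with $y'=\Omega x_{0,\perp}$. Given $\Omega$ with $\|\Omega\|\le2$, Lemma 7 bounds the tail of each coordinate of $y'$ by $Ct^{-\alpha}$. Truncating at $Cd^{1/\alpha}$ and using Markov's inequality, we get with probability at least $0.95$
$$|y'_j|\le C,\qquad\|y'\|\le C\sqrt d,\qquad\|y'\|_\alpha^\alpha\le CdL.$$
Combining this with Lemma 8, with probability at least $0.9$,
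$$|y_j|\asymp R_0,\qquad\|y_\perp\|\le C\sqrt d,\qquad\|y_\perp\|_\alpha^\alpha\le C\big(dL+R_0^\alpha(d/N)^{\alpha/2}\big)\le CR_0^\alpha L^{-3}.$$

Fix such a $y$. Since $R_0R_1\ge\sqrt d\,L^3$, Lemma 7 gives
$$\mathbb P(|y_\perp^\top S|>R_0R_1/2)\le CL^{-3}R_1^{-\alpha}.$$
Define the event
$$\mathcal H=\{|y^\top S|>R_0R_1,\ |y_\perp^\top S|\le R_0R_1/2\}.$$
By independence and (1), $\mathbb P(\mathcal H)\ge cR_1^{-\alpha}$. On $\mathcal H$ we have $|S_j|\ge cR_1$ and $\operatorname{sign}(y^\top S)=\operatorname{sign}(y_jS_j)$.

A selected point lies outside $\mathcal H$ with conditional probability $O(L^{-3})$, and $NR_1^{-\alpha}\gg B$. So with probability $1-o(1)$, at least $B$ points are selected and the first $B$ all lie in $\mathcal H$. Given this event, they are independent with the law of $S$ given $\mathcal H$.

Put $m=\operatorname{sign}(y_j)R_1$. Then $Y_j/m\ge c$ and $\mathbb P(Y_j/m>K)\le CK^{-\alpha}$. This gives the first condition in (3) for a large constant $K$. For a unit vector $z\perp e_j$,
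$$\mathbb E(z^\top Y)^2\le\mathbb P(|S_j|\ge cR_1)/\mathbb P(\mathcal H)\le C.$$
The other two conditions follow, because $|m|L/R_1=L$ and $m^2R_1^2/(dL)=L^3$. ∎

**Proof of Lemma 3.** We may assume $m>0$. Write $Y=Y_je_j+\beta+\xi$ with $\beta=\mathbb EY_\perp$, and put $\Delta=mRL^{-1/4}$. For each $b$, omitting the superscript,
$$x^\top\Omega Y=Y_j\Omega_{jj}x_j+\big\{Y_j\langle x,(\Omega e_j)_\perp\rangle+x^\top\Omega\xi\big\}+x^\top\Omega\beta.\tag{9}$$

*Step 1: the statistic $T$ reads off $x_j$.* Fix $x$ with $\|x\|^2\le16d$. On $\mathcal E$, the term $x^\top\Omega\xi$ has conditional standard deviation at most $16mR/\sqrt L$. By Lemma 8 and (3), with probability at least $0.98$ we have $Y_j\Omega_{jj}/m\in[1/(2K),2K]$, and the term in braces is at most $\Delta$ in absolute value. Thus, except with probability $e^{-cB}$, this holds for at least $80\%$ of the indices $b$. If instead $\|x\|^2>16d$, Lemma 8(b) gives $T(x)=0$ except with probability $e^{-cB}$.

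Let $F_0$ be the random set of $x$ for which the relevant statement fails. By Fubini's theorem and Markov's inequality, with overwhelming probability $\mathbb P(S\in F_0)\le e^{-cB/2}$ and all $\|\Omega^{(b)}\|\le2$. Condition on this outcome.

Let $F$ be the union of $F_0$ and the set of $x$ such that $|x^\top\Omega^{(b)}\beta|>\Delta$ for more than $B/10$ indices. By Lemma 7 and Markov's inequality,
$$\mathbb P(S\in F)\le C(L^{5/4}/R^2)^\alpha+e^{-cB/2}\le(L/R)^{2\alpha}=o(R^{-\alpha}).\tag{10}$$
For $x\notin F$, either the norm cutoff sets $T(x)=0$, or (9) shows that $T(x)$ is within $2\Delta=o(mR)$ of the segment between $mx_j/(2K)$ and $2Kmx_j$. The cutoff is inactive when $\|x\|^2\le4d$.

*Step 2: the threshold.* By Markov's inequality, $\|S_\perp\|^2\le2d$ with probability at least $1/2$, independently of $S_j$. Therefore
$$\mathbb P(|S_j|>t,\ \|S\|^2\le4d)\ge t^{-\alpha}/(4M)\qquad\text{for }t\asymp R.$$
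Together with (1) and (10), this gives constants $c_1,C_1$ such that
$$\mathbb P(|T|>c_1mR)\ge2R^{-\alpha},\qquad\mathbb P(|T|\ge C_1mR)\le R^{-\alpha}/2.$$
Since $NR^{-\alpha}\ge L^2$, Chernoff's inequality gives $\tau\in[c_1mR,C_1mR]$ with overwhelming probability. Consequently, outside $F$:

- $\psi(x)\ne0$ implies $|x_j|\ge cR$ and $\psi(x)=\operatorname{sign}(x_j)$;
- $\psi(x)\neq0$ whenever $|x_j|\ge CR$ and $\|x\|^2\le4d$.

*Step 3: the new average.* Put $m'=\mathbb E[\psi(S)S_j]$. By Lemma 7 and (10), the set $F$ contributes $o(R^{1-\alpha})$ to $m'$. Hence
$$m'\ge cR^{1-\alpha},\qquad\mathbb E[\psi(S)^2S_j^2]\le CR^{2-\alpha}.$$
Since $R^\alpha/N\to0$, Chebyshev's inequality gives $Y'_j/m'\in[1/2,2]$ with probability $1-o(1)$.

For a unit vector $z\perp e_j$, bound $|\psi(S)|$ by $\mathbf 1\{|S_j|\ge cR\}+\mathbf 1_F$. Independence and Lemma 7 give
$$|\mathbb E[\psi(S)z^\top S]|\le CR^{-\alpha}+C(L/R)^{2\alpha-2}\le CR^{-\alpha},$$
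$$\mathbb E[\psi(S)^2(z^\top S)^2]\le CR^{-\alpha}+C(L/R)^{2\alpha-4}.$$
The first line uses $R\ge L^\zeta$. It follows that $\|\mathbb EY'_\perp\|\le Cm'/R$. Since $R^{\alpha-4}\le d^{\gamma_0-1}L^\alpha$, it also follows that
$$\frac{\|\operatorname{Cov}(Y'_\perp)\|}{m'^2}\le\frac{CR^2}{N}\big(R^{\alpha-4}+L^{2\alpha-4}\big)\le\frac{CR^2}{dL^{2\zeta+2}}.$$
This proves (3) at level $R$ with the same $K$, so the constants do not grow between steps. If $R<2L^\zeta$, these bounds give $\mathbb E\|Y'_\perp\|^2=o(m'^2)$. ∎

**Proof of Lemma 4.** Write $\kappa_j=\kappa_k(S_j)$. The variable $U_j$ has the same law as $\omega U_j$. So $\mathbb EU_j^q=0$ for $1\le q<k$, and additivity of cumulants gives $\mathbb EU_j^k=k\kappa_j$. Thus $\mathbb E\hat{\mathscr K}=\sum_j\kappa_je_j^{\otimes k}$.

After centering, degree-$k$ monomials in $U$ with different supports are uncorrelated. Each support carries a bounded number of monomials, and each monomial has bounded second moment. For every tensor $\Phi$, therefore,
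$$\operatorname{Var}\langle\Phi,\hat{\mathscr K}\rangle\le C\|\Phi\|_F^2/N.\tag{11}$$

It follows that $\mathcal Q(H)=\operatorname{diag}(\kappa_j^2H_{jj})+Z$, where $Z$ is centered given $H$. Expand each of the two tensors in $\mathcal Q$ into its mean and its error. Applying (11) twice to the term with two errors, and once to each other term, gives for any matrix $\Phi$
$$
\begin{aligned}
\mathbb E[\langle\Phi,Z\rangle^2\mid H]\le{}&\frac{Cd^{k-2}}{N^2}\|\Phi\|_F^2\|H\|_F^2\\
&+\frac CN\sum_i\big(\|\Phi e_i\|^2\|He_i\|^2+\|\Phi^\top e_i\|^2\|H^\top e_i\|^2\big).
\end{aligned}\tag{12}
$$

Fix $j$, and put $\lambda_i=\kappa_i^{2t}G_{ii}$. Take $C_1$ large. With probability at least $d^{-C}$, we have $C_1\sqrt L\le|G_{jj}|\le2C_1\sqrt L$ and all other entries are at most $3\sqrt L$ in absolute value. So with overwhelming probability one of the sampled matrices has this property. Fix it and put $h=2C_1\sqrt L$. Then $|\lambda_j|\ge ch$ and $|\lambda_j|\ge4\max_{i\ne j}|\lambda_i|$.

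Let $H_0=G$ and $H_s=\mathcal Q_s(H_{s-1})$. Define
$$\rho_s=\max_i\mathbb E\big(\|H_se_i\|^2+\|H_s^\top e_i\|^2\big),\qquad v_s=\max_i\operatorname{Var}((H_s)_{ii}),$$
and put $\nu=d^k/N^2+d/N\le2d^{-\varepsilon}$. By (12), the noise at step $s$ satisfies $\mathbb E\langle\Phi,Z_s\rangle^2\le C\nu\rho_{s-1}\|\Phi\|_F^2/d$. Hence
$$v_s\le Cv_{s-1}+C\nu\rho_{s-1}/d,\qquad\rho_s\le C(h^2+v_{s-1})+C\nu\rho_{s-1}.$$
Starting from $v_0=0$ and $\rho_0\le2dh^2$, induction gives $v_s\le C\nu h^2$ and $\rho_s\le C(1+d\nu^s)h^2$ for $s\le t$. In particular, $\rho_{t-1}\le Ch^2$.

For a fixed $u$, the error $\xi=H_tu-\operatorname{diag}(\lambda_i)u$ therefore satisfies
$$\mathbb E\xi_i^2\le C\nu h^2(u_i^2+\|u\|^2/d).$$
Except with probability $C\sqrt\nu$, we get
$$|\xi_j|\le\nu^{1/4}h(|u_j|+\|u\|/\sqrt d),\qquad\|\xi\|\le\nu^{1/4}h\|u\|.$$
If $\phi=\|u_\perp\|/|u_j|\le20\sqrt d$, one update then replaces $\phi$ by at most $\phi/2+o(1)$. The initial vector has $\phi\le20\sqrt d$ with probability at least $0.9$. After $2L$ updates, $\phi=o(1)$ with probability at least $0.9-o(1)$. Repeating over $B$ rounds and taking a union bound over $j$ proves the lemma. ∎

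**Proof of Lemma 5.** *Heavy tails.* By Hoeffding's inequality and Lemma 8(d), all estimated probabilities, norms and inner products are accurate to $o(1)$ with overwhelming probability.

If $w=\pm e_j+o(1)$, then (4) holds by (1). For any candidate $z$, the $j$th coordinate of $z-\hat\rho(z,w)w$ is $o(1)$. By independence and Lemma 7, the probability in (5) is at most $Cr^{-2\alpha}+o(1)$. So $w$ is accepted if $r$ is large in terms of $\eta$.

Conversely, let $w$ be accepted. For large $r$, (4) and Lemma 7 give $\|w\|_\alpha^\alpha\ge c$. Since $\|w\|_\alpha^\alpha\le\|w\|_\infty^{\alpha-2}\|w\|^2$, some $j$ has $|w_j|\ge c_1$, where $c_1$ does not depend on $r$.

Suppose $\sin\angle(w,e_j)>\delta$, and take a candidate $z=\pm e_j+o(1)$. The $j$th coordinates of $w$ and $z-\hat\rho(z,w)w$ are both at least $c_2=\min\{c_1,\delta^2/2\}$ in absolute value. The other coordinates contribute at most $r$ to both linear forms with probability at least $1/2$, independently of $S_j$. The probability in (5) is therefore at least
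$$\tfrac12\,\mathbb P(|S_j|>2r/c_2)\ge(c_2/2)^\alpha r^{-\alpha}/(2M).$$
This contradicts (5) if $\eta=(c_2/2)^\alpha/(4M)$. We fix this $\eta$ first and then choose $r$.

Every accepted vector is thus within $\delta$ of a coordinate axis, and every axis has an accepted vector. The maximal set retains exactly one vector per axis.

*Light tails.* By (11), with overwhelming probability every score equals $|\sum_i\kappa_iw_i^k|+o(1)$. Choose a small $\delta_0$ with $(2\delta_0)^{k-2}\max_i|\kappa_i|\le\min_i|\kappa_i|/2$.

Suppose the vectors selected so far are within $\delta_0/2$ of distinct axes, indexed by $J_0$. Let $\kappa_*=\max_{i\notin J_0}|\kappa_i|$. By completeness, some admissible candidate has score $\kappa_*-o(1)$. Every admissible unit vector has $|w_i|\le2\delta_0$ for $i\in J_0$, so its score is at most
$$\kappa_*\max\Big\{\tfrac12,\ \max_{i\notin J_0}|w_i|^{k-2}\Big\}+o(1).$$
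The next selection is therefore at angle $o(1)$ from a new axis. This error does not depend on the step, which completes the induction. ∎

**Proof of Lemma 6.** For light tails, $\mathbb Ew'=(\kappa_iw_i^{k-1})_i$, and (11) gives $\mathbb E\|w'-\mathbb Ew'\|^2\le Cd/N'$. With probability at least $0.9$, the new sine is at most $C\theta^{k-1}+C\sqrt{d/N'}$. Since $k\ge3$, it suffices to take $\delta$ small.

For heavy tails, assume $w_j>0$ and write $r$ for $r'$. Put $\xi=w_\perp^\top S$ and $\mu=\mathbb E[Sg(w^\top S)]$. The function $s\mapsto\mathbb Eg(w_js+\xi)$ is odd and nondecreasing, and it is at least $r/2$ for $s>8r$. By (1), $\mu_j\ge cr^{2-\alpha}$.

For a unit vector $z\perp e_j$, independence gives $\mathbb E[(z^\top S)g(w_jS_j)]=0$. Also,
$$|g(w_jS_j+\xi)-g(w_jS_j)|\le|\xi|\big(\mathbf 1\{|w_jS_j|>r/2\}+\mathbf 1\{|\xi|>r/2\}\big).$$
The Cauchy–Schwarz inequality and Lemma 7 now give
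$$\|\mu_\perp\|\le C\theta r^{-\alpha}+C\theta(\theta/r)^{\alpha-2},\qquad\text{so}\qquad\frac{\|\mu_\perp\|}{\mu_j}\le C\theta(r^{-2}+\theta^{\alpha-2}).$$
The constants here do not depend on $r$.

The batch average $\hat\mu$ satisfies $\mathbb E\|\hat\mu-\mu\|^2\le r^2d/N'$. Apply Lemma 8 to $w'=\hat\mu_j\Omega e_j+\Omega\hat\mu_\perp$. With probability at least $0.9$,
$$\sin\angle(w',e_j)\le C\theta(r^{-2}+\theta^{\alpha-2})+C_r\sqrt{d/N'}.$$
Taking $r$ large and $\delta$ small proves the lemma. ∎
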